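\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\pr}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathbf e}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{An elementary proof of the double phase transition\\ in non-linear urns with interacting types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costa and Jordan proved that a non-linear urn with three symmetrically interacting colours has three phases: the limiting proportions are symmetric in the first, may be symmetric or asymmetric in the second, and are asymmetric in the third. We give a short, self-contained proof which needs neither the ODE method nor a general non-convergence theorem. The stationary points are located by convexity, the lower critical value is given by an explicit formula, and unstable limits are excluded by comparison with the classical P\'olya urn. The same proof gives three phases for any larger number of colours.
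\end{abstract}

\section{Introduction and definitions}

In a reinforced urn, the balls already present influence the colour of the next one; see Pemantle \cite{survey} for a survey. This paper concerns a model of Costa and Jordan \cite{CJ}, in which a colour is reinforced by the other colours as well as by itself.

The model has parameters $a>0$ and $\beta>0$. The urn starts from any configuration of $n_0\geq1$ balls, each having one of $d$ colours, and gains one ball per step. We index time by the total number $n\geq n_0$ of balls. Write $x(n)$ for the vector of colour counts, $(\F_n)$ for its natural filtration, and $\bar x(n)=x(n)/n$ for the vector of proportions, which lies in the probability simplex $\Delta$. Given $\F_n$, the next ball has colour $i$, so that $x(n+1)=x(n)+\e_i$, with probability proportional to
\[ x_i(n)^\beta+a\sum_{j\neq i}x_j(n)^\beta . \]

For $d=2$, Costa \cite{thesis} found a single phase transition, from a symmetric limit to an asymmetric one, and Laruelle and Pag\`es \cite{LP} obtained related results for more general reinforcement functions. For $d=3$ an intermediate phase appears. This is the main result of \cite{CJ}, Theorem 1.1 there, and our aim is to give a simpler proof of it. (The cyclic model also studied in \cite{CJ} is not considered here.) Call $(\frac13,\frac13,\frac13)$ the \emph{centre}, and for $r>1$ let $T(r)$ be the set of the three permutations of $\frac{1}{r+2}(r,1,1)$.

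\begin{thm}[Costa and Jordan]\label{main}
Let $d=3$.
\begin{enumerate}[(i)]
\item There is a strictly increasing function $\beta_1$ on $(0,1)$, with $1<\beta_1(a)<\frac{1+2a}{1-a}$ and $\beta_1(a)\to\infty$ as $a\to1$, such that the following hold for $a<1$.
\begin{enumerate}[(a)]
\item For $\beta<\beta_1(a)$, the proportions $\bar x(n)$ converge almost surely to the centre.
\item For $\beta_1(a)<\beta<\frac{1+2a}{1-a}$, there is $r_2>1$ such that they converge almost surely either to the centre or to a point of $T(r_2)$. Each of these four limits has positive probability.
\item For $\beta>\frac{1+2a}{1-a}$, there is $r_+>1$ such that they converge almost surely to a point of $T(r_+)$.
\end{enumerate}
\item For $a\geq1$ and every $\beta>0$, they converge almost surely to the centre.
\end{enumerate}
\end{thm}

Our proof identifies the lower critical value as
\begin{equation}\label{beta1}
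\beta_1(a)=\min_{0<s<1}\frac{h(s)}{h(\theta s)},\qquad\text{where}\quad
h(t)=\log\frac{1+2t}{1-t},\quad \theta=\frac{1-a}{1+2a}.
\end{equation}

The proof in \cite{CJ} finds the stationary points by algebraic elimination, and then follows the roots of $az^{\beta+1}-z^\beta+(1+a)z-2a$ as the parameters vary. It passes from these points to the urn through three general results: the convergence and attractor theorems for asymptotic pseudotrajectories in Bena\"im \cite{benaim}, and the non-convergence theorem of Pemantle \cite{pemantle}, which rests on stable manifold theory (see Raimond and Tarr\`es \cite{RT} for a recent treatment).

Here the elimination is replaced by the fact that a line meets a strictly convex curve at most twice, and the properties of $\beta_1$ are read off from \eqref{beta1}. None of the three general results is needed. The main new step concerns the saddle points in phase (b). Near such a point, two urns which differ by one ball can be coupled so that their difference grows at least as fast as one colour in P\'olya's urn, so they cannot both converge to it. Besides the law of large numbers and textbook martingale theory, we quote only the Beta limit law for P\'olya's urn.

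Several ingredients are borrowed. The Lyapunov function is that of \cite{CJ}. The martingale estimates and the use of L\'evy's zero--one law are standard; see \cite[Section 2.4]{survey}. Comparison with P\'olya's urn goes back, for two colours, to Hill, Lane and Sudderth \cite{HLS}. The reduction to two coordinate values is familiar from the mean-field Potts model \cite{EW}, and Xia \cite{xia} uses a different scalar reduction for a related two-urn model. Order-preserving dynamics were used in stochastic approximation by Bena\"im \cite{coop}, and Jin et al.\ \cite{jin} study escape from saddles in gradient descent by coupling two nearby trajectories.

Section \ref{tools} contains three short probabilistic lemmas, and Section \ref{proofs} proves Theorem \ref{main}. Section \ref{examples} gives an example and extends the theorem to $d>3$, as suggested on numerical grounds in \cite[Section 5.4]{CJ}.

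\section{Martingale and comparison approach}\label{tools}

Until Section \ref{more} we take $d=3$. Put $c=a/(1+2a)$, so that $\theta=1-3c$, and $S(x)=\sum_i x_i^\beta$. When the proportions are $x$, the next ball has colour $i$ with probability
\[ p_i(x)=\phi_x(x_i),\qquad\text{where}\quad \phi_x(y)=c+\frac{\theta y^\beta}{S(x)}. \]
Let $F(x)=p(x)-x$, and call a point $x\in\Delta$ \emph{stationary} if $F(x)=0$.

We always have $p_i\geq\delta:=\min(a,1)/(1+2a)$. Hence every finite sequence of colours has positive probability, and stationary points have all coordinates at least $\delta$. Also, by the law of large numbers, almost surely $\bar x(n)$ eventually stays in
\[ K=\{x\in\Delta:\min_i x_i\geq\delta/2\}. \]
Balls and neighbourhoods below are taken within $\Delta$.

\begin{lem}\label{taylor}
Let $f$ be smooth on $(0,\infty)^3$. Set $\epsilon_n=0$ if $\bar x(n)\notin K$, and otherwise define $\epsilon_n$ by
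\[ f(\bar x(n+1))-f(\bar x(n))=\frac{(\nabla f\cdot F)(\bar x(n))}{n+1}+\epsilon_n . \]
Then $\sum_n\epsilon_n$ converges almost surely. Moreover, for each $\eta>0$ and all large $m$,
\[ \pr\Big(\sup_{k\geq m}\Big|\sum_{n=m}^k\epsilon_n\Big|<\eta\ \Big|\ \F_m\Big)\geq\frac12 . \]
\end{lem}

\begin{proof}
A ball of colour $i$ changes $\bar x(n)$ by $(\e_i-\bar x(n))/(n+1)$, so the increment has conditional mean $F(\bar x(n))/(n+1)$. A step from $K$ keeps all coordinates at least $\delta/4$. By Taylor's formula, $\epsilon_n$ is therefore a martingale difference bounded by $C/n$ plus a term bounded by $C/n^2$, with $C$ deterministic. Now apply the $L^2$ martingale convergence theorem and Doob's maximal inequality.
\end{proof}

In P\'olya's urn, each new ball is red with probability equal to the current proportion of red balls, and is black otherwise. Starting from $j\geq1$ red and $k\geq1$ black balls, this proportion converges almost surely to a $\mathrm{Beta}(j,k)$ variable $W$, whose density on $(0,1)$ is proportional to $u^{j-1}(1-u)^{k-1}$ \cite[Theorem 2.1]{survey}. In particular $W>0$ almost surely, and $\pr(W\leq\frac12)\leq\frac12$ if $j\geq k$.

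\begin{lem}\label{polya}
Suppose that an urn starts with $j\geq1$ red and $k\geq1$ black balls and gains at most one ball per step. Suppose that before a stopping time $\tau$, given the past and given that a ball is gained, this ball is red with probability at least the current red proportion. Then the urn can be coupled with a $\mathrm{Beta}(j,k)$ variable $W$ so that the lower limit of the red proportion is at least $W$, almost surely on the event that $\tau=\infty$ and infinitely many balls are gained.
\end{lem}

\begin{proof}
Take independent uniform variables $\xi_1,\xi_2,\ldots$ on $(0,1)$. Colour the $l$th ball gained red exactly when $\xi_l$ is below its conditional probability of being red, and make all other choices with independent randomness. Run P\'olya's urn from the same start with the same $\xi_l$. Before $\tau$, if our urn has at least as many red balls as P\'olya's after $l-1$ additions, then its $l$th ball is red whenever that of P\'olya's urn is. By induction it never has fewer red balls.
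\end{proof}

The last lemma reduces non-convergence to a local estimate.

\begin{lem}\label{levy}
Let $U$ be a neighbourhood of $x^*\in\Delta$. Let $H(z)$ be the probability that, starting from the configuration $z$, the proportions always lie in $U$ and converge to $x^*$. If $\sup_zH(z)<1$, then $\pr(\bar x(n)\to x^*)=0$.
\end{lem}

\begin{proof}
Let $E_m$ be the event that $\bar x(n)\to x^*$ and $\bar x(n)\in U$ for all $n\geq m$. For $n\geq m$, the Markov property gives $\pr(E_m\mid\F_n)\leq\sup H<1$. By L\'evy's zero--one law, the left side tends to $1$ almost surely on $E_m$. So $\pr(E_m)=0$ for every $m$.
\end{proof}

\section{Proofs for three types}\label{proofs}

We begin with the stationary points. For $-\frac12<t<1$ put
\[ q(t)=\tfrac13(1+2t,\,1-t,\,1-t). \]
The function $h$ in \eqref{beta1} is $\log(q_1/q_2)$. It is an increasing bijection from $(-\frac12,1)$ to $\mathbb R$, with $h(0)=0$ and $h'(t)=3/(1+t-2t^2)$. For $a<1$, that is for $0<\theta<1$, define
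\[ g(s)=h(s)-\beta h(\theta s),\qquad -\tfrac12<s<1. \]

\begin{prop}\label{stationary}
If $a\geq1$ or $\beta\leq1$, the centre is the only stationary point. If $a<1<\beta$, the stationary points are the permutations of the points $q(\theta s)$ with $g(s)=0$, and $g$ has at most three zeros, counted with multiplicity.
\end{prop}

\begin{proof}
Each coordinate of a stationary point $x$ is a positive solution of $\phi_x(y)=y$. If $a\geq1$ then $\phi_x$ is non-increasing, and if $a<1$ and $\beta\leq1$ then $\phi_x(y)/y$ is strictly decreasing. In both cases the solution is unique, so $x$ is the centre.

If $a<1<\beta$ then $\phi_x$ is strictly convex, so there are at most two solutions, and $x$ is a permutation of some $q(t)$. Raising the coordinates of $q(t)$ to the power $\beta$ and normalising gives $q(s)$, where $h(s)=\beta h(t)$. Since $c+\theta q_i(s)=q_i(\theta s)$, we obtain
\begin{equation}\label{line}
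p(q(t))=q\big(\theta\,h^{-1}(\beta h(t))\big).
\end{equation}
Thus $q(t)$ is stationary exactly when $t=\theta s$ with $g(s)=0$. Clearing the positive denominators in $g'(s)=h'(s)-\beta\theta h'(\theta s)$ leaves a positive multiple of the quadratic
\[ Q(s)=1-\beta\theta-\theta(\beta-1)s+2\theta(\beta-\theta)s^2, \]
so Rolle's theorem gives the bound on the number of zeros.
\end{proof}

Next consider the Lyapunov function of \cite{CJ}, in the form
\[ V(x)=c\sum_i\log x_i+\frac{\theta}{\beta}\log S(x). \]
We have $\partial_iV=p_i/x_i=1+F_i/x_i$. Since $\sum_iF_i=0$ on $\Delta$, it follows that on $K$
\begin{equation}\label{lyap}
\nabla V\cdot F=\sum_i F_i^2/x_i\geq|F|^2 .
\end{equation}

\begin{lem}\label{converge}
Almost surely, $\bar x(n)$ converges to a stationary point.
\end{lem}

\begin{proof}
As $V$ is bounded on $K$, Lemma \ref{taylor} and \eqref{lyap} give $\sum_n|F(\bar x(n))|^2/(n+1)<\infty$ almost surely. Now take $f=|F|^2$, for which $|\nabla f\cdot F|\leq C|F|^2$ on $K$. By Lemma \ref{taylor} again, $|F(\bar x(n))|^2$ converges, and the limit is $0$ because the sum is finite. So all accumulation points of $\bar x(n)$ are stationary. There are finitely many stationary points and the steps tend to zero, so there is only one accumulation point.
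\end{proof}

This settles the cases $a\geq1$ and $\beta\leq1$. For the rest of the section, assume $a<1<\beta$. Note that the upper critical value $\frac{1+2a}{1-a}$ is $1/\theta$.

\begin{prop}\label{zeros}
The minimum in \eqref{beta1} is attained, lies in $(1,1/\theta)$, is strictly increasing in $a$, and tends to infinity as $a\to1$. The zeros of $g$ are as follows.
\begin{enumerate}[(a)]
\item If $\beta<\beta_1(a)$, the only zero is $0$.
\item If $\beta_1(a)<\beta<1/\theta$, there are three zeros $0<s_1<s_2$.
\item If $\beta>1/\theta$, there are three zeros $s_-<0<s_+$.
\end{enumerate}
In (b) and (c), the signs of $g'$ at the three zeros are $+,-,+$ from left to right.
\end{prop}

\begin{proof}
The ratio $R(s)=h(s)/h(\theta s)$ exceeds $1$ on $(0,1)$. It tends to $1/\theta$ as $s\to0$ and to infinity as $s\to1$. Since $h$ is strictly concave on $[0,\frac14]$, for small $s>0$ we have $h(\theta s)>\theta h(s)$, that is, $R(s)<1/\theta$. So $R$ attains a minimum, which lies in $(1,1/\theta)$. Increasing $a$ decreases $\theta$, which strictly increases every $R(s)$ and hence the minimum. As $h'\geq\frac83$ on $[0,1)$ and $h'\leq3$ on $[0,\frac12]$, we have $R\geq8/(9\theta)$ when $\theta\leq\frac12$. Hence $\beta_1(a)\to\infty$ as $a\to1$.

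Now $g(0)=0$ and $g'(0)=3(1-\beta\theta)$. Also $g$ tends to $-\infty$ at $-\frac12$ and to $+\infty$ at $1$, and for $s>0$ it has the sign of $R(s)-\beta$. In case (a), $g$ is therefore positive for $s>0$, and it is negative for $s<0$ because $Q>0$ there. In case (b), $g$ is positive just to the right of $0$ and negative at the minimiser of $R$, which gives two positive zeros. In case (c), $g'(0)<0$ gives a zero on each side of $0$. By Proposition \ref{stationary}, in (b) and (c) there are no further zeros and all three are simple, so the signs of $g'$ alternate.
\end{proof}

To decide which stationary points are limits, we differentiate $p$ along $v=(2,-1,-1)$ and $w=(0,1,-1)$, which span the directions in $\Delta$.

\begin{lem}\label{eigen}
At a stationary point $x^*=q(\theta s)$ we have $Dp(x^*)v=\lambda v$ and $Dp(x^*)w=\mu w$, where $1-\lambda$ has the sign of $g'(s)$ and $\mu=\phi_{x^*}'(x_2^*)$. Moreover $\mu<1$ if $s>0$, $\mu=\beta\theta$ if $s=0$, and $\mu>1$ if $s<0$.
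\end{lem}

\begin{proof}
Differentiating \eqref{line} gives $\lambda=\beta\theta h'(\theta s)/h'(s)=1-g'(s)/h'(s)$. Since $x_2^*=x_3^*$, the derivative of $S$ along $w$ vanishes, which gives $\mu=\phi_{x^*}'(x_2^*)$. At the centre this equals $\beta\theta$. Otherwise the strictly convex function $\phi_{x^*}$ has the two fixed points $x_1^*$ and $x_2^*$, and its slope is below $1$ at the smaller and above $1$ at the larger.
\end{proof}

\begin{prop}\label{limits}
In the setting of Lemma \ref{eigen}, the probability that $\bar x(n)\to x^*$ is
\begin{enumerate}[(i)]
\item positive if $\lambda<1$ and $\mu<1$;
\item zero if $\mu>1$;
\item zero if $\lambda>1$ and $s>0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{(i)} From $\partial_iV=1+F_i/x_i$, the gradient of $V$ at $x^*$ is normal to $\Delta$, and its Hessian is the form $\langle u,(Dp(x^*)-I)u\rangle$, where $\langle u,u'\rangle=\sum_iu_iu_i'/x_i^*$. Since $\langle v,w\rangle=0$ and $\lambda,\mu<1$, this form is negative definite on the span of $v$ and $w$. So $x^*$ is a strict local maximum of $V$ on $\Delta$.

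Choose a small closed ball $B\subset K$ about $x^*$ containing no other stationary point, a smaller concentric open ball $B'$, and $\eta>0$ such that $V<V(x^*)-2\eta$ on $B\setminus B'$. Take $m$ large, so that in particular no step after time $m$ leads from $B'$ to outside $B$. Since every sequence of colours is possible, with positive probability $\bar x(m)\in B'$ and $V(\bar x(m))>V(x^*)-\eta$. Given this, the event in Lemma \ref{taylor}, with $f=V$, has probability at least $\frac12$. On that event, \eqref{lyap} gives $V(\bar x(n))>V(x^*)-2\eta$ up to and including the first exit from $B'$. Hence there is no exit, and by Lemma \ref{converge} the limit is $x^*$.

\emph{(ii)} At $x=x^*$ and $y=x_2^*$, the derivative of $\phi_x(y)/y$ in $y$ is $(\mu-1)/x_2^*>0$. By continuity there is a ball $U\subset K$ about $x^*$ in which, for $\{i,j\}=\{2,3\}$,
\[ x_i\geq x_j\quad\Longrightarrow\quad\frac{p_i(x)}{x_i}\geq\frac{p_j(x)}{x_j}
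\quad\Longrightarrow\quad\frac{p_i(x)}{p_2(x)+p_3(x)}\geq\frac{x_i}{x_2+x_3}. \]
Start the process with proportions in $U$, and regard $\max(x_2(n),x_3(n))$ and $\min(x_2(n),x_3(n))$ as numbers of red and black balls. At a tie, the next ball gained is certainly red. So Lemma \ref{polya} applies, with $\tau$ the exit time from $U$ and with at least as many red balls as black at the start. If $\tau=\infty$ and $\bar x(n)\to x^*$, then infinitely many balls are gained and the red proportion tends to $\frac12$, which forces $W\leq\frac12$. Thus $H\leq\frac12$, and Lemma \ref{levy} applies.

\emph{(iii)} The vectors $\e_1-\e_2$ and $\e_1-\e_3$ are $(v\mp w)/2$, so the derivative of $p_1$ at $x^*$ along either is $\lambda>1$. The derivative of $S$ along either is positive, because $x_1^*>x_2^*=x_3^*$. Choose a ball $U\subset K$ about $x^*$ in which these strict inequalities persist.

Suppose that $x,y\in U$ satisfy $x_2\leq y_2$ and $x_3\leq y_3$. Then
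\[ x-y=(y_2-x_2)(\e_1-\e_2)+(y_3-x_3)(\e_1-\e_3), \]
with non-negative coefficients whose sum is $x_1-y_1$. Integrating along the segment from $y$ to $x$ gives
\begin{equation}\label{gap}
p_1(x)-p_1(y)\geq x_1-y_1
\end{equation}
and $S(x)\geq S(y)$. The latter implies that $p_j(x)\leq p_j(y)$ for $j=2,3$.

Now fix any configuration $z$, and start two copies $x(n)$ and $y(n)$ of the urn from $z+\e_1$ and $z+\e_2$. Let $\tau$ be the first time at which $\bar x(n)$ or $\bar y(n)$ is outside $U$. From time $\tau$ the copies run independently. Before $\tau$, choose their new colours as follows, where $j$ ranges over $\{2,3\}$:
\[
\begin{array}{c|ccc}
\text{colours added to }(x,y)&(1,1)&(j,j)&(1,j)\\ \hline
\text{probability}&p_1(\bar y(n))&p_j(\bar x(n))&p_j(\bar y(n))-p_j(\bar x(n))
\end{array}
\]
The inequalities $x_j(n)\leq y_j(n)$ for $j=2,3$ hold initially and are preserved by each move, so these probabilities are non-negative. They sum to $1$ and have the correct marginals.

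The gap $G(n)=x_1(n)-y_1(n)$ starts at $1$. Before $\tau$ it either stays the same or increases by $1$, and by \eqref{gap} it increases with probability at least $G(n)/n$. Apply Lemma \ref{polya} with $G(n)$ red and $n-G(n)$ black balls, stopped at $\tau$. It gives $\liminf G(n)/n>0$ almost surely on $\{\tau=\infty\}$. So, almost surely, the two copies do not both stay in $U$ and converge to $x^*$, and hence
\[ H(z+\e_1)+H(z+\e_2)\leq1. \]
Each colour is added to $z$ with probability at least $\delta$, so conditioning on the first step gives
\[ 1-H(z)\geq\delta\big(1-H(z+\e_1)\big)+\delta\big(1-H(z+\e_2)\big)\geq\delta . \]
Lemma \ref{levy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The properties of $\beta_1$ are in Proposition \ref{zeros}. By Lemma \ref{converge}, $\bar x(n)$ converges almost surely to a stationary point. In cases (ii) and (i)(a), the centre is the only one, by Propositions \ref{stationary} and \ref{zeros}.

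In the other cases we apply Lemma \ref{eigen} and Proposition \ref{limits} to each zero of $g$. The initial configuration is arbitrary, so by relabelling the colours the conclusions also hold for the permuted points.

In case (i)(b), the zeros $0$ and $s_2$ have $\lambda,\mu<1$, so they give limits of positive probability. The zero $s_1>0$ has $\lambda>1$ and is excluded. In case (i)(c), the zeros $s_-$ and $0$ have $\mu>1$ and are excluded, which leaves $s_+$. Finally, $q(t)=\frac1{r+2}(r,1,1)$ with $r=e^{h(t)}$, so the theorem holds with $r_2=e^{h(\theta s_2)}>1$ and $r_+=e^{h(\theta s_+)}>1$.
\end{proof}

\section{An example and an extension}\label{examples}

\subsection{Three types with $\beta=2$}

Here $g(s)=0$ reads $(1+2s)(1-\theta s)^2=(1-s)(1+2\theta s)^2$, which simplifies to
\[ s\,(2\theta^2s^2-\theta^2s+1-2\theta)=0. \]
The quadratic factor has two distinct positive roots exactly when $6\sqrt2-8<\theta<\frac12$. The intermediate phase is therefore $\frac14<a<\frac{\sqrt8-1}{7}$, in agreement with \cite[Section 5.1]{CJ}.

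\subsection{More than three types}\label{more}

\begin{thm}
Theorem \ref{main} holds for every $d\geq3$, with centre $(\frac1d,\ldots,\frac1d)$, with $T(r)$ the set of the $d$ permutations of $\frac1{r+d-1}(r,1,\ldots,1)$, and with upper critical value $1/\theta$, where $\theta=\frac{1-a}{1+(d-1)a}$. In phase (b), all $d+1$ limits have positive probability. The value $\beta_1(a)$ is the minimum in \eqref{beta1} for this $\theta$ and $h(t)=\log\frac{1+(d-1)t}{1-t}$.
\end{thm}

\begin{proof}
Replace $1+2a$ by $1+(d-1)a$ in $c$ and $\delta$. Section \ref{tools} and the cases $a\geq1$ and $\beta\leq1$ are unchanged, so let $a<1<\beta$.

By convexity, the coordinates of a stationary point other than the centre take exactly two values. If the larger occurs $k$ times, they are $(1+\rho t)/d$ and $(1-t)/d$, where $\rho=(d-k)/k$ and $0<t<1$. With this parametrisation $q(t)$ and with $h(t)=\log\frac{1+\rho t}{1-t}$, both on $(-1/\rho,1)$, equation \eqref{line} still holds, and the quadratic becomes
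\[ Q(s)=1-\beta\theta-(\rho-1)\theta(\beta-1)s+\rho\theta(\beta-\theta)s^2 . \]
So there are finitely many stationary points, and Lemma \ref{converge} holds.

At such a point $x^*$, the slope of $\phi_{x^*}$ at the larger value exceeds $1$. If $k\geq2$, the proof of Proposition \ref{limits}(ii), applied to two colours sharing that value, shows that $x^*$ is almost surely not the limit.

There remain the centre and the points with $k=1$, for which we take $\rho=d-1\geq2$. Then $h'(t)=d/(1+(d-2)t-(d-1)t^2)$ is strictly decreasing near $0$, bounded away from zero on $[0,1)$, and bounded on $[0,\frac12]$. So the proof of Proposition \ref{zeros} applies, with different constants. In Lemma \ref{eigen} and Proposition \ref{limits}, take $v=(d-1,-1,\ldots,-1)$, and let $w$ range over the vectors with $w_1=0$ and coordinate sum zero. In the coupling, let $j$ range over $2,\ldots,d$. Each $\e_1-\e_j$ has the form $v/(d-1)+w$, so the derivative of $p_1$ along it is again $\lambda$. The rest of the proof is the same.
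\end{proof}

\end{document}
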